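\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\Graph}{\mathsf{\Gamma}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bilinear forms and semidualizing complexes]{Bilinear forms show that the metric on semidualizing complexes is nontrivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

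\begin{abstract}
We give a short, self-contained proof of the theorem of Frankild and Sather-Wagstaff that the semidualizing complexes over a local ring $R$, taken up to shift, form a metric space which has nontrivial open balls, and noncomparable points, exactly when it has three or more points. The proof rests on transposing bilinear forms: if $X$ is homologically bounded below and degreewise finite, and $\rhom_R(X\lotimes_RX,Y)$ is semidualizing for some complex $Y$, then $X$ is a shift of $R$. This removes the need for Gerko's tensor decomposition theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A local ring $R$ can support several duality theories at once. That of Grothendieck and Hartshorne~\cite{H} takes values in a dualizing complex, and that of Auslander and Bridger~\cite{AB} takes values in $R$. Semidualizing complexes, developed by Foxby~\cite{F}, Golod~\cite{Go}, and Christensen~\cite{C}, cover both cases and those in between. Their shift-isomorphism classes form a set $\s(R)$, and two classes are called comparable when one is reflexive with respect to the other; see~\ref{defs}.

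Frankild and Sather-Wagstaff~\cite{FS} join comparable classes by an edge whose length is a growth rate of Betti numbers, and they measure distance along paths. The resulting function $\dist_R$ is recalled in~\ref{graph}. Their main theorem, that $\s(R)$ is a nontrivial metric space, consists of the next two statements. Our purpose is to prove them more simply; see Theorems~\ref{thmA} and~\ref{thmB}.

\medskip

\noindent\textbf{Theorem A.}
\textit{For every local ring $R$, the pair $(\s(R),\dist_R)$ is a metric space.}

\medskip

\noindent\textbf{Theorem B.}
\textit{Each of these properties of a local ring $R$ implies the other two.
\begin{enumerate}[\quad\rm(i)]
\item Some two classes in $\s(R)$ are noncomparable.
\item There are three or more classes in $\s(R)$.
\item Some open ball in $\s(R)$ of positive radius is neither a single point nor the whole space.
\end{enumerate}}

\medskip

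The substantial implication is (ii)$\implies$(i). Its proof in~\cite{FS} has two stages. First, Gerko's theorem~\cite[(3.3)]{Ge} turns a chain of reflexivity relations into a decomposition of a semidualizing complex as a triple tensor product with a repeated factor. Then~\cite[(3.2)]{FS} shows that a repeated factor is a shift of $R$. The later generalization in~\cite[(3.1)]{S} goes through the same two stages. Another proof of the evaluation isomorphism behind the first stage is in~\cite[(1.3)]{FST}.

We omit the first stage. For the two complexes $L,M$ that are to be compared, adjointness already exhibits $\rhom_R(L,M)$ and $\rhom_R(M,L)$ as complexes of bilinear forms, and Theorem~\ref{forms}, stated next, applies to them directly.

\medskip

\noindent\textbf{Theorem C.}
\textit{Let $X$ be a homologically bounded below and degreewise finite complex over a local ring $R$. If $\rhom_R(X\lotimes_RX,Y)$ is semidualizing for some $R$-complex $Y$, then $X$ is isomorphic in $\D(R)$ to a shift of $R$.}

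\medskip

This also contains~\cite[Theorem C]{FS}, with the hypotheses on the third factor removed; see Corollary~\ref{tensor}. A second simplification concerns (i)$\implies$(iii), where we name a ball that works and so avoid the case analysis of an almost shortest route.

Three ideas are retained from~\cite{FS}: nonzero edge lengths are at least $1$, the pair to compare is $L$ and $\rhom_R(L,K)$, and interchanging two tensor factors must act on a semidualizing complex as a scalar. What is new is to let the interchange act on bilinear forms and to detect it with $\rhom_R(k,-)$, where $k$ is the residue field. Only general homological algebra is assumed. The known facts that we need are proved in Section~\ref{sec1}. Sections~\ref{sec2} and~\ref{sec3} contain the proofs of the theorems, and Section~\ref{sec4} gives two examples.

\section{Complexes}\label{sec1}

Nothing in this section is new; proofs are included so that the whole argument is in view.

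\medskip
\noindent\emph{In all that follows, $(R,\m,k)$ is a commutative Noetherian local ring.}
\medskip

Complexes are indexed homologically. We write $\simeq$ for isomorphism in the derived category $\D(R)$, and $X\sim Y$ when $X\simeq\shift^nY$ for some $n$. A complex $X$ is \emph{homologically finite} if the total homology $\HH(X)$ is a finitely generated module.

\begin{para}\label{minimal}
Let $X$ be homologically bounded below and degreewise finite. It has a minimal free resolution $F$, which is a bounded below complex of finite free modules with $\partial F\subseteq\m F$. The complex $V=k\otimes_RF$ has zero differential, and $X\sim R$ if and only if $V$ has total rank $1$. With $\beta_n=\rank_kV_n$, Avramov's \emph{curvature} is
\[ \curv_R(X)=\limsup_{n\to\infty}\sqrt[n]{\beta_n}. \]
It is unchanged by shifting $X$.
\end{para}

The next facts are the finiteness of depth and of curvature. The estimate for the latter is the classical one going back to Serre; see~\cite{A}.

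\begin{para}\label{koszul}
If $X\not\simeq0$ is homologically finite, then
\[ \text{(a)}\quad\rhom_R(k,X)\not\simeq0
\qquad\text{and}\qquad
\text{(b)}\quad\curv_R(X)<\infty. \]
\end{para}

\begin{proof}
Let $T$ be the Koszul complex on a finite generating set of $\m$. Then $\HH_0(T)=k$, and $\HH(T)$ is a $k$-vector space of finite rank $h$.

(a) As $T$ is built from finitely many shifts of $k$ by exact triangles, it suffices to show $\rhom_R(T,X)\not\simeq0$. This complex is a shift of $T\otimes_RX$. For the least $i$ with $\HH_i(X)\neq0$, Nakayama's lemma gives $\HH_i(T\otimes_RX)\cong k\otimes_R\HH_i(X)\neq0$.

(b) With $F$ as in~\ref{minimal}, there is a spectral sequence
$E^2_{p,q}=F_p\otimes_R\HH_q(T)\Rightarrow\HH_{p+q}(X\otimes_RT)$.
The abutment is bounded, so $E^\infty_{n,0}=0$ for $n\gg0$. For such $n$, the differentials leaving position $(n,0)$ give
\[ \beta_n\leq\sum_{q\geq1}\beta_{n-q-1}\rank_k\HH_q(T)\leq h\max_{i<n}\beta_i. \]
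Hence $\curv_R(X)\leq h$.
\end{proof}

\begin{para}\label{defs}
A homologically finite complex $K$ is \emph{semidualizing} if the homothety morphism $R\to\rhom_R(K,K)$ is an isomorphism. In that case $K\not\simeq0$, and each endomorphism of $K$ in $\D(R)$ is multiplication by an element of $R$. The classes $[K]$ of such complexes under $\sim$ make up $\s(R)$.

For $[K],[L]\in\s(R)$, the notation $[K]\tri[L]$ means that $L$ is \emph{$K$-reflexive}: the complex $\rhom_R(L,K)$ is homologically bounded, and the biduality morphism
\[ \delta\colon L\to\rhom_R(\rhom_R(L,K),K) \]
is an isomorphism. The homothety isomorphism gives $[K]\tri[K]$ and $[K]\tri[R]$. The classes $[K]$ and $[L]$ are \emph{comparable} if $[K]\tri[L]$ or $[L]\tri[K]$.
\end{para}

The following is part of~\cite[(2.11)]{C}.

\begin{para}\label{dual}
If $[K]\tri[L]$, then $M=\rhom_R(L,K)$ is semidualizing and $L\simeq\rhom_R(M,K)$. In particular, $M\sim R$ implies $[L]=[K]$.
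\end{para}

\begin{proof}
The definition of reflexivity gives $L\simeq\rhom_R(M,K)$ and shows that $M$ is homologically finite. Biduality and adjointness give
\[ R\simeq\rhom_R(L,L)\simeq\rhom_R(L,\rhom_R(M,K))\simeq\rhom_R(M,M). \]
In homology these maps send $1\mapsto\mathrm{id}_L\mapsto\delta\mapsto\mathrm{id}_M$, so their composite is the homothety morphism of $M$.
\end{proof}

\section{The metric}\label{sec2}

\begin{para}\label{graph}
The graph $\Graph(R)$ has vertex set $\s(R)$ and, for each relation $[K]\tri[L]$, an edge joining $[K]$ and $[L]$ of length
\[ \sigma_R([K],[L])=\curv_R(\rhom_R(L,K)). \]
Paths are finite and may traverse edges in either direction. The length of a path is the sum of the lengths of its edges, and $\dist_R([K],[L])$ is the infimum of the lengths of the paths from $[K]$ to $[L]$. The open ball $B([K],\rho)$ consists of the classes at distance less than $\rho$ from $[K]$.

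The definition in~\cite[(2.8)]{FS} allows only paths that go alternately up and down with respect to $\tri$. It gives the same function, since each vertex carries a loop of length $0$, and inserting loops puts any path in that form.
\end{para}

The next lemma corresponds to~\cite[(2.2)]{FS}; compare also~\cite[(8.1)]{C}.

\begin{lem}\label{gap}
An edge of $\Graph(R)$ that is not a loop has length at least $1$.
\end{lem}

\begin{proof}
Suppose that $[K]\tri[L]$ and that $M=\rhom_R(L,K)$ has curvature less than $1$. Take $F$ and $V$ for $M$ as in~\ref{minimal}. Since the $\beta_n$ are integers, $F$ is bounded. By~\ref{dual}, the homothety $R\to\Hom_R(F,F)$ is a quasi-isomorphism of bounded complexes of free modules, so tensoring with $k$ yields $k\cong\Hom_k(V,V)$. Thus $V$ has rank $1$, that is, $M\sim R$. Now $[K]=[L]$ by~\ref{dual}.
\end{proof}

This is enough for Theorem A.

\begin{thm}\label{thmA}
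The pair $(\s(R),\dist_R)$ is a metric space.
\end{thm}

\begin{proof}
Any two vertices are joined through $[R]$, and edges have finite length by~\ref{koszul}(b), so distances are finite. Reversing and concatenating paths gives symmetry and the triangle inequality. Loops give $\dist_R([K],[K])=0$, and distinct vertices are at distance at least $1$ by Lemma~\ref{gap}.
\end{proof}

\section{Bilinear forms and nontriviality of the metric}\label{sec3}

We now prove Theorem C. The point is that transposition of bilinear forms on a vector space of rank at least $2$ is not multiplication by a scalar.

\begin{thm}\label{forms}
Let $X$ be a homologically bounded below and degreewise finite $R$-complex, and let $Y$ be any $R$-complex. If $N=\rhom_R(X\lotimes_RX,Y)$ is semidualizing, then $X\sim R$.
\end{thm}

\begin{proof}
Take $F$ and $V$ for $X$ as in~\ref{minimal}, and let $I$ be a K-injective resolution of $Y$; see~\cite{Sp}. We may take $N=\Hom_R(F\otimes_RF,I)$, which is K-injective by adjointness. Hence
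\[ \rhom_R(k,N)\simeq\Hom_R(k,N)\cong\Hom_k(V\otimes_kV,\Hom_R(k,I)). \]
As $V$ has zero differential, the homology of this complex is the graded space
\[ \Hom_k(V\otimes_kV,W),\qquad\text{where } W=\HH(\Hom_R(k,I)), \]
of $W$-valued bilinear forms on $V$. It is nonzero by~\ref{koszul}(a), so $V\neq0$ and $W\neq0$.

The chain map $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ on $F\otimes_RF$ induces an endomorphism of $N$. Since $N$ is semidualizing, this equals multiplication by some $u\in R$ in $\D(R)$. The identifications above are natural in $F\otimes_RF$, so
\[ (-1)^{|x||y|}\,b(y\otimes x)=u\,b(x\otimes y) \]
for all homogeneous $b\in\Hom_k(V\otimes_kV,W)$ and $x,y\in V$. If a homogeneous basis of $V$ had two elements $x\neq y$, this would fail for a form that sends $y\otimes x$ to a nonzero homogeneous element of $W$ and all other basis tensors to $0$. So $V$ has rank $1$.
\end{proof}

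Theorem B follows.

\begin{thm}\label{thmB}
Each of these properties implies the other two.
\begin{enumerate}[\quad\rm(i)]
\item Some two classes in $\s(R)$ are noncomparable.
\item There are three or more classes in $\s(R)$.
\item One has $\{[K]\}\subsetneq B([K],\rho)\subsetneq\s(R)$ for some $[K]\in\s(R)$ and $\rho>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\implies$(i). Choose $K,L$ so that $[K],[L],[R]$ are distinct. We are done unless $[K]$ and $[L]$ are comparable, say $[K]\tri[L]$. By~\ref{dual}, the complex $M=\rhom_R(L,K)$ is semidualizing, with $L\simeq\rhom_R(M,K)$ and $M\not\sim R$. Adjointness gives
\begin{align*}
\rhom_R(L,M)&\simeq\rhom_R(L\lotimes_RL,K),\\
\rhom_R(M,L)&\simeq\rhom_R(M\lotimes_RM,K).
\end{align*}
As $L\not\sim R$ and $M\not\sim R$, Theorem~\ref{forms} shows that neither of these complexes is semidualizing. So $[L]$ and $[M]$ are noncomparable by~\ref{dual}.

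(i)$\implies$(iii). Let $[K]$ and $[L]$ be noncomparable, and set
\[ c=\inf\{\dist_R([K],[M])\mid[M]\neq[K]\}. \]
Then $B([K],c+1)$ contains a point other than $[K]$. A path from $[K]$ to $[L]$, with its loops deleted, has at least two edges. The first has length at least $c$, and the second has length at least $1$ by Lemma~\ref{gap}. So $[L]\notin B([K],c+1)$.

(iii)$\implies$(ii). The two strict inclusions require three points.
\end{proof}

Although we did not need it, \cite[Theorem C]{FS} is also a consequence of Theorem~\ref{forms}. In~\cite{FS} the complex $L$ is assumed to satisfy the same finiteness conditions as $K$.

\begin{cor}\label{tensor}
Let $K$ be homologically bounded below and degreewise finite. If $C=K\lotimes_RK\lotimes_RL$ is semidualizing for some $R$-complex $L$, then $K\sim R$.
\end{cor}

\begin{proof}
The complex $\rhom_R(K\lotimes_RK,\rhom_R(L,C))\simeq\rhom_R(C,C)\simeq R$ is semidualizing, so Theorem~\ref{forms} applies.
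\end{proof}

\section{Examples}\label{sec4}

The first example shows that the center of the ball in Theorem~\ref{thmB} cannot be chosen freely.

\begin{ex}
Let $r\geq2$, and set $A=k\ltimes k^r$ and $R=A\ltimes A^r$. By~\cite[(5.2)]{FS}, the space $\s(R)$ has four points. Two of them, say $[L]$ and $[M]$, are noncomparable and at distance $2r$, and all other nonzero distances equal $r$. The ball with center $[L]$ produced in the proof of Theorem~\ref{thmB} is $B([L],r+1)=\s(R)\smallsetminus\{[M]\}$. In contrast, every ball with center $[R]$ is a point or the whole space.
\end{ex}

The second shows that Theorem~\ref{forms} needs a finiteness hypothesis on $X$, although it needs none on $Y$.

\begin{ex}
Let $R$ be a complete discrete valuation ring with fraction field $Q$, and let $X=Q/R$ be the injective hull of $k$. Since $Q\lotimes_RX\simeq0$, one has $X\lotimes_RX\simeq\shift X$. Therefore $\rhom_R(X\lotimes_RX,\shift X)\simeq\Hom_R(X,X)\cong R$, but $X\not\sim R$.
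\end{ex}

\end{document}
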